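\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Tcal}{\mathcal{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\diag}{diag}

\title[Rank and symmetric rank of real ternary tensors]{The rank and symmetric rank \\ of a real ternary tensor can differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang and Seigal proved that Comon's conjecture fails for real tensors of order six, using an example in more than five thousand variables. We give a short, self-contained proof with an example in three variables. Its indices range over $\{0,1,2\}$, and an entry is one if its six indices sum to six and zero otherwise. The proof has three steps. First, interpolation gives a decomposition with eleven terms. Second, Sylvester's rank inequality confines any symmetric decomposition with at most eleven terms to a conic and a line. Third, counting real roots excludes such a decomposition. The argument extends to every order $d \geq 6$.
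\end{abstract}

\maketitle

\section{Introduction}

A real tensor $\Tcal \in (\RR^I)^{\otimes d}$ of order $d$ is an array of real numbers $\Tcal(k_1|\ldots|k_d)$, with indices in a finite set $I$. It is symmetric if the value of an entry does not depend on the order of its indices. We call it ternary if $|I| = 3$. All ranks below are over the real numbers, unless we say otherwise.

\begin{definition}
The \emph{rank} $\rk \Tcal$ is the least number of terms $v_1 \otimes \cdots \otimes v_d$, with $v_j \in \RR^I$, that sum to $\Tcal$. If $\Tcal$ is symmetric, its \emph{symmetric rank} $\srk \Tcal$ is the least number of terms $\lambda v^{\otimes d}$, with $\lambda \in \RR$ and $v \in \RR^I$, that sum to $\Tcal$.
\end{definition}

The two ranks of a symmetric matrix are equal. Comon's conjecture asserted the same for all orders, see~\cite{CGLM08}. Shitov introduced a method for building counterexamples by adjoining slices to a tensor~\cite{Shi18}. The example in that paper was later found to contain an error~\cite{Dra24}, but the method led to a real counterexample of order four~\cite{Shi20}. Wang and Seigal carried it to order six.

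\begin{theorem}[{\cite[Theorem 1.9]{WS23}}]
\label{thm:six}
Some real symmetric tensor $\Tcal$ of order six has $\rk \Tcal < \srk \Tcal$.
\end{theorem}

Their tensor has $|I| = 5178$, rank $30913$ and symmetric rank $30914$. Their proof uses the substitution method, cloning, and a family of $5152$ decomposable slices. For the lower bound on the symmetric rank it relies on~\cite[Sections 8 and 9]{Shi20}.

Further counterexamples have since appeared. Lovitz used adjoined slices to find one of order three with $|I| = 27$~\cite{Lov26}. He also reports that Shitov has obtained real counterexamples in all even orders $d \geq 4$; we know that work only through~\cite[Section 1]{Lov26}. The closest work to ours is by Li~\cite{Li26}, who studies Hankel tensors, those whose entries depend only on the sum of the indices. Li shows that the order four tensor with $I = \{0,1,2,3\}$, whose entries are one where the indices sum to six and zero elsewhere, has rank $10$ and symmetric rank $11$.

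\bigskip

Our main contribution is a short proof of Theorem~\ref{thm:six}. It uses the following Hankel tensors.

\begin{definition}
Let $I = \{0,1,2\}$. Define the symmetric tensor $\Tcal_d \in (\RR^I)^{\otimes d}$ by
\[
\Tcal_d(k_1|\ldots|k_d) =
\begin{cases}
1 & \text{if } k_1 + \cdots + k_d = d, \\
0 & \text{otherwise.}
\end{cases}
\]
\end{definition}

For example, $\Tcal_6$ is the $3 \times 3 \times 3 \times 3 \times 3 \times 3$ tensor of the sextic
\[
y^6 + 30\,xy^4z + 90\,x^2y^2z^2 + 20\,x^3z^3 .
\]
We prove Theorem~\ref{thm:six} by showing that $\rk \Tcal_6 \leq 11 < \srk \Tcal_6$. The only tools are linear algebra and Rolle's theorem. Adapting one step gives our second contribution.

\begin{theorem}
\label{thm:all}
For every $d \geq 6$, we have $\rk \Tcal_d \leq 2d-1$ and $\srk \Tcal_d = 2d$.
\end{theorem}

As far as we know, these are the first real counterexamples in three variables, and the first of odd order greater than three.

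Several ingredients come from earlier work. The tensor $\Tcal_6$ and Li's tensor both encode the binary form $s^6t^6$. The strategy of comparing the interpolation bound for a Hankel tensor with the real rank of its binary form appears in~\cite{Li26}, and Proposition~\ref{prop:upper} is a case of~\cite[Proposition 3.3]{Li26}. Applying Sylvester's rank inequality to a flattening is the idea behind the other main result of Wang and Seigal, \cite[Theorem 1.8]{WS23}, whose proof is already short. Placing the points of a decomposition on a cubic curve is used to bound the real rank of a ternary sextic in~\cite{MMSV17}. Lemma~\ref{lem:binary}(iii) is the observation behind the real rank of binary monomials~\cite{BCG11}. Our proofs of Theorems~\ref{thm:six} and~\ref{thm:all} do not assume any of these results.

Section~\ref{sec:prelim} sets up notation and collects facts about binary forms. Section~\ref{sec:six} proves Theorem~\ref{thm:six}. Section~\ref{sec:higher}, which is not needed for Theorem~\ref{thm:six}, proves Theorem~\ref{thm:all} and ends with open problems.

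\section{Preliminaries}
\label{sec:prelim}

Fix $d \geq 4$. Let $R_j$ be the space of real forms of degree $j$ in $x_0,x_1,x_2$. Let $C$ be the conic in the real projective plane defined by
\[
q := x_0x_2 - x_1^2 .
\]
It is parametrised by $(s:t) \mapsto (s^2:st:t^2)$. For $f \in R_j$, set
\[
\hat f(s,t) := f(s^2,st,t^2).
\]
The map $f \mapsto \hat f$ respects products and sends $R_j$ onto the space of binary forms of degree $2j$. Its kernel contains $qR_{j-2}$, and equals it because $\dim R_j - \dim R_{j-2} = 2j+1$. A \emph{real root} of a binary form is a point of the real projective line at which the form vanishes. Thus $f$ vanishes at a point of $C$ exactly when the parameter of that point is a root of $\hat f$.

By a \emph{symmetric decomposition} of $\Tcal_d$ we mean an expression
\begin{equation}
\label{eqn:decomp}
\Tcal_d = \sum_{i=1}^r \lambda_i \, p_i^{\otimes d},
\end{equation}
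where the real scalars $\lambda_i$ are non-zero and the vectors $p_i \in \RR^3$ represent distinct points of the projective plane. One exists with $r = \srk \Tcal_d$. Write $[s^dt^d]\,h$ for the coefficient of $s^dt^d$ in $h$. Then~\eqref{eqn:decomp} gives
\begin{equation}
\label{eqn:key}
[s^dt^d]\, \hat f = \sum_{i=1}^r \lambda_i f(p_i) \qquad \text{for all } f \in R_d,
\end{equation}
since for a monomial $f = x_{k_1} \cdots x_{k_d}$ both sides equal $\Tcal_d(k_1|\ldots|k_d)$.

\begin{definition}
A real binary form $h$ of degree $m \leq 2d$ is \emph{apolar} if $[s^dt^d]\,(hg) = 0$ for all binary forms $g$ of degree $2d-m$. Equivalently, no monomial that appears in $h$ divides $s^dt^d$.
\end{definition}

\begin{lemma}
\label{lem:binary}
Let $h$ be a non-zero apolar form of degree $m$.
\begin{itemize}
\item[(i)] We have $m \geq d+1$.
\item[(ii)] If $m = d+1$, then $h$ has at most two distinct real roots.
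\item[(iii)] If $m = 2d-1$, then $h$ has fewer than $2d-1$ distinct real roots.
\end{itemize}
\end{lemma}

\begin{proof}
Every monomial of degree at most $d$ divides $s^dt^d$, which gives (i). If $m = d+1$ then $h = \alpha s^{d+1} + \beta t^{d+1}$, which gives (ii).

For (iii), suppose that $h$ has $2d-1$ distinct real roots. Then $h(1,t)$ has degree at least $2d-2$, and all its roots are real and simple. By Rolle's theorem, the roots of its $(d-1)$th derivative are also simple. But apolarity says that $t^{d-1}$ and $t^d$ do not appear in $h(1,t)$, so this derivative has a multiple root at $0$.
\end{proof}

We also need Sylvester's rank inequality: if a matrix $A$ has $r$ columns and a matrix $B$ has $r$ rows, then
\begin{equation}
\label{eqn:sylvester}
\rk AB \geq \rk A + \rk B - r.
\end{equation}
It holds because $\rk B - \rk AB = \dim(\operatorname{im} B \cap \ker A) \leq r - \rk A$.

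\section{A ternary counterexample of order 6}
\label{sec:six}

We prove Theorem~\ref{thm:six} in three steps.
\begin{enumerate}
\item[Step 1.] Write $\Tcal_6$ as a sum of eleven decomposable tensors.
\item[Step 2.] Show that the points of a symmetric decomposition with at most eleven terms lie on the union of $C$ and a line.
\item[Step 3.] Show that a symmetric decomposition on such a union has at least twelve terms.
\end{enumerate}
Steps 1 and 3 are the same for all $d \geq 4$, so we give them in that generality.

\subsection{Step 1}

\begin{proposition}
\label{prop:upper}
We have $\rk \Tcal_d \leq 2d-1$.
\end{proposition}

\begin{proof}
The Vandermonde matrix $(i^m)$, with $1 \leq i \leq 2d-1$ and $0 \leq m \leq 2d-2$, is invertible. Hence for each $k \in \{0,1,2\}$ there are real numbers $w_i(k)$ such that, for all these $m$,
\[
\sum_{i=1}^{2d-1} i^m \, w_i(k) =
\begin{cases}
1 & \text{if } m + k = d, \\
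0 & \text{otherwise.}
\end{cases}
\]
Taking $m = k_1 + \cdots + k_{d-1}$ and $k = k_d$ shows that
\[
\Tcal_d = \sum_{i=1}^{2d-1} (1,i,i^2)^{\otimes (d-1)} \otimes w_i. \qedhere
\]
\end{proof}

\subsection{Step 2}

\begin{proposition}
\label{prop:cubic}
The points of a symmetric decomposition of $\Tcal_6$ with $r \leq 11$ terms lie on the union of $C$ and a line.
\end{proposition}

\begin{proof}
Let $U$ be the $r \times 10$ matrix of the evaluation map $f \mapsto (f(p_1), \ldots, f(p_r))$ on $R_3$, and let $\Lambda = \diag(\lambda_1, \ldots, \lambda_r)$. By~\eqref{eqn:key}, the product $M := U^\top \Lambda U$ is the matrix of the bilinear form
\[
(f,g) \mapsto [s^6t^6]\,(\hat f \hat g), \qquad f,g \in R_3.
\]
So $f \in \ker M$ exactly when the binary sextic $\hat f$ is apolar. By Lemma~\ref{lem:binary}(i), this means $\hat f = 0$. Hence $\ker M = qR_1$ and $\rk M = 7$.

Now~\eqref{eqn:sylvester} gives $7 \geq 2 \rk U - 11$, so $\rk U \leq 9$. Therefore some non-zero cubic vanishes at every $p_i$. Since $\ker U \subseteq \ker M$, this cubic is $q\ell$ for a non-zero linear form $\ell$.
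\end{proof}

\subsection{Step 3}

\begin{lemma}
\label{lem:off}
In a symmetric decomposition of $\Tcal_d$, the number of points outside $C$ is either zero or at least $d$.
\end{lemma}

\begin{proof}
Suppose the points outside $C$ are $p_1, \ldots, p_a$, where $1 \leq a \leq d-1$. Choose a product $f$ of $d-2$ linear forms that vanishes at $p_2, \ldots, p_a$ but not at $p_1$. Applying~\eqref{eqn:key} to $qf$ gives $0 = \lambda_1 q(p_1) f(p_1)$, although all three factors are non-zero.
\end{proof}

\begin{proposition}
\label{prop:line}
If the points of a symmetric decomposition of $\Tcal_d$ lie on the union of $C$ and a line $\ell = 0$, then $r \geq 2d$.
\end{proposition}

\begin{proof}
Assume that $r \leq 2d-1$.

Suppose first that all the points lie on $C$. Choose a binary form $h$ of degree $2d-1$ with $2d-1$ distinct real roots, among them the parameters of the points. For any linear binary form $g$, we can write $hg = \hat f$ with $f \in R_d$. Then $f$ vanishes at every $p_i$, so $[s^dt^d]\,(hg) = 0$ by~\eqref{eqn:key}. Hence $h$ is apolar, contradicting Lemma~\ref{lem:binary}(iii).

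Otherwise, at most $d-1$ of the points lie on $C$, by Lemma~\ref{lem:off}. Choose a binary form $h$ of degree $d-1$ with $d-1$ distinct real roots, among them the parameters of the points on $C$. For any binary form $g$ of degree $d-1$, we can write $hg = \hat f$ with $f \in R_{d-1}$. Then $\ell f$ vanishes at every $p_i$, so $[s^dt^d]\,(\hat\ell h g) = 0$ by~\eqref{eqn:key}. Hence $\hat\ell h$ is a non-zero apolar form of degree $d+1$. It has at least $d-1 \geq 3$ distinct real roots, contradicting Lemma~\ref{lem:binary}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
We have $\rk \Tcal_6 \leq 11$, by Proposition~\ref{prop:upper}. A symmetric decomposition with at most eleven terms would lie on the union of $C$ and a line, by Proposition~\ref{prop:cubic}, and Proposition~\ref{prop:line} excludes this. Hence $\srk \Tcal_6 \geq 12$.
\end{proof}

\begin{remark}
The real numbers are essential, and they enter through parts (ii) and (iii) of Lemma~\ref{lem:binary}. Over the complex numbers, $\Tcal_6 = \frac17 \sum_{\zeta^7 = 1} \zeta \, (1,\zeta,\zeta^2)^{\otimes 6}$. Since $M$ is a submatrix of a flattening of $\Tcal_6$, the complex rank and complex symmetric rank both equal seven.
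\end{remark}

\section{Counterexamples of higher order}
\label{sec:higher}

Only Step 2 used $d = 6$. The following takes its place in general.

\begin{proposition}
\label{prop:general}
Let $d \geq 6$. The points of a symmetric decomposition of $\Tcal_d$ with $r \leq 2d-1$ terms lie on the union of $C$ and a line.
\end{proposition}

\begin{proof}
Set $\delta = \lfloor d/2 \rfloor$ and $\epsilon = d - \delta$. Let $U_j$ be the matrix of the evaluation map $R_j \to \RR^r$, and let $\Lambda = \diag(\lambda_1, \ldots, \lambda_r)$. By~\eqref{eqn:key}, $M := U_\delta^\top \Lambda U_\epsilon$ is the matrix of the pairing $(f,g) \mapsto [s^dt^d]\,(\hat f \hat g)$ on $R_\delta \times R_\epsilon$. Its kernel in $R_\delta$ is $qR_{\delta-2}$, by Lemma~\ref{lem:binary}(i). Hence its rank is $\rho := 2\delta + 1 \geq d$.

Fix $j \in \{\delta, \epsilon\}$, so that $3 \leq j \leq d$. The kernel $K_j \subseteq R_j$ of the pairing has codimension $\rho$, and it contains both $\ker U_j$ and $qR_{j-2}$. Therefore
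\begin{equation}
\label{eqn:Uj}
\rk U_j = \rho + \dim U_j(K_j) \geq \rho + \dim U_j(qR_{j-2}).
\end{equation}

Suppose that no line contains all the points outside $C$. There are at least $d$ such points, by Lemma~\ref{lem:off}, so we can choose a non-collinear set $Y$ of $j$ of them. For each $p \in Y$, some line passes through two other points of $Y$ and misses $p$. Cover each of the remaining $j-3$ points of $Y \setminus \{p\}$ by a line that misses $p$. The product of these lines is a form $f_p \in R_{j-2}$, and $p$ is the only point of $Y$ at which $qf_p$ is non-zero. The $j$ vectors $U_j(qf_p)$ are thus linearly independent, and~\eqref{eqn:Uj} gives $\rk U_j \geq \rho + j$.

Applying~\eqref{eqn:sylvester} to $M$, we obtain $\rho \geq (\rho + \delta) + (\rho + \epsilon) - r$. That is, $r \geq \rho + d \geq 2d$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
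Proposition~\ref{prop:upper} gives $\rk \Tcal_d \leq 2d-1$. Propositions~\ref{prop:general} and~\ref{prop:line} give $\srk \Tcal_d \geq 2d$. We now construct a symmetric expression with $2d$ terms.

Choose distinct positive numbers $\tau_1, \ldots, \tau_{2d-1}$, and let $e_j$ be their $j$th elementary symmetric function. Set $\tau_{2d} = -e_d/e_{d-1} < 0$. The coefficient of $t^d$ in $\prod_{i=1}^{2d}(t - \tau_i)$ is $\pm(e_d + \tau_{2d}e_{d-1}) = 0$. Among polynomials of degree at most $2d$, this product spans the common kernel of the evaluations at $\tau_1, \ldots, \tau_{2d}$. Hence the functional that extracts the coefficient of $t^d$ is a linear combination of these evaluations, say with coefficients $\lambda_i$. Applying it to $t^{k_1 + \cdots + k_d}$ shows that $\Tcal_d = \sum_{i=1}^{2d} \lambda_i (1,\tau_i,\tau_i^2)^{\otimes d}$.
\end{proof}

\begin{remark}
According to~\cite[Theorem 2.2]{Li26}, if a real Hankel tensor in $(\RR^n)^{\otimes d}$, with $d \geq 3$, has rank at most $(d-1)(n-1)$, then its rank and symmetric rank agree. This has two consequences, neither of which was used above. First, $\rk \Tcal_d$ is exactly $2d-1$ for $d \geq 6$. Second, a real counterexample needs at least three variables, since a symmetric tensor in $(\RR^2)^{\otimes d}$ is Hankel and has symmetric rank at most $d$~\cite{CO12}.
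\end{remark}

Our argument leaves the following questions unanswered.
\begin{itemize}
\item Do the rank and symmetric rank differ for $\Tcal_4$ or $\Tcal_5$? Steps 1 and 3 apply to these tensors, but the proof of Proposition~\ref{prop:general} needs $\lfloor d/2 \rfloor \geq 3$.
\item Is there a ternary counterexample to Comon's conjecture over the complex numbers?
\end{itemize}

\end{document}
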